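\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{EP}{Theorem EP}
\newtheorem*{DL}{Theorem DL}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarkone}{Remark 1}
\newtheorem*{remarktwo}{Remark 2}
\newtheorem*{remarkthree}{Remark 3}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The support of Fleming--Viot processes]{The compact support property and polar sets for Fleming--Viot processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this article is to show that the semi-linear equation
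\[
u_t=Lu-\psi(u),
\]
which controls the support of a superprocess, also controls the support of a Fleming--Viot process, although the latter has no branching property and no log-Laplace equation. For every finite measure $\Lambda$ on $[0,1]$, every underlying motion and every Borel set in space-time, the probability that the $\Lambda$-Fleming--Viot process hits the set by time $t$ differs from the same probability for an associated superprocess by a factor of at most $e^{\Lambda([0,1])t}$. Bounded selection and regular simultaneous mergers are also covered.

We deduce a necessary and sufficient condition for the compact support property under an arbitrary non-explosive elliptic diffusion. For Brownian motion the condition is $\int^\infty(q\psi(q))^{-1/2}dq<\infty$, and when it fails the support at each positive time is the whole space. We also identify the polar sets and, when $\psi$ has lower index greater than one, the Hausdorff dimensions of the support and of the range.
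\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{S:intro}

The aim of this article is to make the analytic theory of the support of superprocesses available for the other basic family of measure-valued processes, the Fleming--Viot processes. For a superprocess, the branching property converts questions about the support into questions about a semi-linear parabolic equation. Engl\"ander and Pinsky \cite{EP99,EP06} used this to study how the motion and the branching together decide the compact support property and the hitting of points. In a Fleming--Viot process the total mass is held fixed, so different families are not independent and the conversion breaks down. We show that the same equation nevertheless gives all hitting probabilities, up to an explicit factor which depends neither on the motion nor on the set to be hit.

We first describe the two kinds of processes. The underlying motion $Y$ is a conservative Hunt process on a locally compact separable metric space $\mathcal E$, with semigroup $S_t$. By the \emph{diffusion case} we mean that $\mathcal E=\R^d$ and that $Y$ is the diffusion corresponding to
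\[
L=\frac12\sum_{i,j=1}^da_{ij}\frac{\partial^2}{\partial x_i\partial x_j}+\sum_{i=1}^db_i\frac{\partial}{\partial x_i},
\]
where the coefficients are locally H\"older continuous, $a(x)$ is positive definite for each $x$, and $Y$ does not explode.

Given a critical branching mechanism $\psi$ and a bounded measurable $f\ge0$, let $V_tf$ be the bounded nonnegative solution of
\begin{equation}\label{V}
V_tf=S_tf-\int_0^tS_{t-s}\psi(V_sf)\,ds .
\end{equation}
The superprocess $Z$ is the c\`adl\`ag finite measure-valued Markov process with
\[
Q_\mu\big[e^{-\la f,Z_t\ra}\big]=e^{-\la V_tf,\mu\ra};
\]
see \cite{Li}. We write $Q_\mu$ both for its law and for the expectation.

\begin{definition}
A measure-valued process on $\R^d$, started from a compactly supported measure, has the \emph{compact support property} if, for each $t>0$, the union of its supports over $[0,t]$ is almost surely bounded.
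\end{definition}

In the diffusion case, consider classical solutions, with no growth restriction, of
\begin{equation}\label{cauchy}
\begin{aligned}
&u_t=Lu-\psi(u)\ \text{ in }\ \R^d\times(0,\infty);\\
&u(\cdot,0)=0,\quad u\ge0.
\end{aligned}
\end{equation}
The starting point of \cite{EP06} is the following criterion, which is stated there with spatially dependent coefficients in the branching mechanism.

\begin{EP}
Let $\psi(q)=q^p$, $p\in(1,2]$. Then $Z$ has the compact support property if and only if $u\equiv0$ is the only solution of \eqref{cauchy}.
\end{EP}

A Fleming--Viot process takes values in the probability measures on $\mathcal E$. Besides the motion, it has three parameters:
\begin{enumerate}
\item a rate $c\ge0$ of binary resampling;
\item a measure $\nu$ on the nonzero sequences $z=(z_1\ge z_2\ge\dots\ge0)$ with $|z|=\sum z_i\le1$, such that $\int\sum z_i^2\,\nu(dz)<\infty$;
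\item a bounded measurable fitness function $\beta$ on $\mathcal E$.
\end{enumerate}
We assume that $c$ and $\nu$ are not both zero. At rate $\nu(dz)$, parents $\xi_1,\xi_2,\dots$ are sampled independently from the current state $m$, and the offspring of $\xi_i$ replace a fraction $z_i$ of the population. With $m^{x,\epsilon}=(1-\epsilon)m+\epsilon\delta_x$, resampling and selection are described by the operator
\begin{equation}\label{A}
\begin{aligned}
\mathcal AF(m)={}&\frac c2\int\frac{d^2}{d\epsilon^2}F(m^{x,\epsilon})\Big|_{\epsilon=0}m(dx)\\
&+\int\mathbb E\Big[F\Big((1-|z|)m+\sum_iz_i\delta_{\xi_i}\Big)-F(m)\Big]\nu(dz)\\
&+\int\beta(x)\frac d{d\epsilon}F(m^{x,\epsilon})\Big|_{\epsilon=0}m(dx).
\end{aligned}
\end{equation}
A \emph{polynomial} is a finite sum of monomials $\la f,m^{\otimes n}\ra$, with $f$ bounded and measurable on $\mathcal E^n$. Put $F_t(m)=F(mS_t)$. The Fleming--Viot process $X$, with laws $P_\mu$ and expectations $E_\mu$, is a c\`adl\`ag Markov process such that, for every polynomial $F$,
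\begin{equation}\label{mild}
E_\mu F(X_t)=F(\mu S_t)+\int_0^tE_\mu\big[(\mathcal AF_{t-s})(X_s)\big]\,ds .
\end{equation}
This is the variation of constants form of the usual martingale problem. When $\beta=0$ it expresses the moment duality with the $\Xi$-coalescent. For constructions see \cite{EK,DK,BL03,B09}. We use nothing about $X$ beyond what has just been stated.

The most studied case is the \emph{$\Lambda$-Fleming--Viot process}. Here $\Lambda$ is a finite measure on $[0,1]$, there is one parent per event, $c=\Lambda(\{0\})$, and $\nu(dz)=z^{-2}\Lambda(dz)$ on $(0,1]$. The classical process corresponds to $\Lambda=\delta_0$.

Earlier work on the support of $X$ concerns mainly Brownian motion and rests on particle representations. Dawson and Hochberg \cite{DH} proved that the classical process has compact support at fixed times. Birkner and Blath \cite{BB} observed that this fails if the $\Lambda$-coalescent does not come down from infinity. Liu and Zhou \cite{LZ12,LZ15} proved the compact support property when the coalescent comes down at a polynomial speed, and gave bounds on the dimensions of the support and the range. As far as we know, no necessary and sufficient condition for compact support, and no description of the polar sets, has been available for general $\Lambda$.

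There are exact relations between $X$ and $Z$ for quadratic and stable branching \cite{EM,Pe,B05}. They involve conditioning on the total mass or a random time change, and they do not extend to general $\Lambda$. In the absence of motion, the small-time behavior of the coalescent was linked to that of a branching process in \cite{BL06,BBL10,BBL14,Lim}. From these papers we take the choice of branching mechanism,
\begin{equation}\label{psi}
\psi(q)=\frac c2q^2+\int\sum_i\big(e^{-qz_i}-1+qz_i\big)\,\nu(dz).
\end{equation}
\emph{From now on, $Z$ is the superprocess with the same motion as $X$ and with this mechanism.} Define
\[
\kappa=c+\int\sum_iz_i^2\,\nu(dz)+\osc\beta,\qquad
\kappa^*=c+\int|z|^2\,\nu(dz)+\osc\beta,
\]
where $\osc\beta=\sup\beta-\inf\beta$. The first constant is always finite. Following \cite{Lim}, we call the resampling \emph{regular} if $\kappa^*<\infty$. Every $\Lambda$-Fleming--Viot process is regular, with $\kappa=\kappa^*=\Lambda([0,1])+\osc\beta$.

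Our main result is the following substitute for the log-Laplace equation.

\begin{theorem}\label{T:laplace}
Let $\mu$ be a probability measure, let $0\le t_1<\dots<t_n=t$, and let $f_1,\dots,f_n\ge0$ be bounded and measurable. Put
\[
\ell_X=1-E_\mu\Big[e^{-\sum_j\la f_j,X_{t_j}\ra}\Big],\qquad
\ell_Z=1-Q_\mu\Big[e^{-\sum_j\la f_j,Z_{t_j}\ra}\Big].
\]
Then $\ell_X\le e^{\kappa t}\ell_Z$. If the resampling is regular, then also $\ell_X\ge e^{-\kappa^*t}\ell_Z$.
\end{theorem}

The error is multiplicative and does not depend on the size of the functions $f_j$. So the estimate remains informative for arbitrarily rare events, and it survives the limit $f_j\uparrow\infty$. This leads to hitting probabilities.

For an interval $I=[s,t]$, $0\le s\le t$, define the \emph{graph} and the \emph{range} of $X$ by
\[
\mathcal G_I(X)=\mathrm{cl}\{(r,x):r\in I,\ x\in\supp X_r\},\qquad
\mathcal R_I(X)=\mathrm{cl}\bigcup_{r\in I}\supp X_r,
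\]
and similarly for $Z$. Since $I$ is compact, the range is the projection of the graph on $\mathcal E$. For $s=t$ the range is $\supp X_t$.

\begin{theorem}\label{T:hit}
For every probability measure $\mu$, every $I=[s,t]$ and every Borel set $A\subset I\times\mathcal E$,
\[
P_\mu(\mathcal G_I(X)\cap A\ne\emptyset)\le e^{\kappa t}\,Q_\mu(\mathcal G_I(Z)\cap A\ne\emptyset).
\]
If the resampling is regular, then also
\[
P_\mu(\mathcal G_I(X)\cap A\ne\emptyset)\ge e^{-\kappa^*t}\,Q_\mu(\mathcal G_I(Z)\cap A\ne\emptyset).
\]
\end{theorem}

\begin{remarkone}
Under regular resampling, $X$ and $Z$ therefore have the same polar sets on every bounded time interval, for the graph, for the range and for the support at a fixed time. In the terminology of \cite{Per}, these random sets are intersection-equivalent. Letting $t\downarrow0$ shows that $X$ and $Z$ hit a given set \emph{immediately} with exactly the same probability. For instance, the Wiener and Kolmogorov tests of \cite{DhL97,DhL98} apply to the classical Fleming--Viot process.
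\end{remarkone}

\begin{remarktwo}
Suppose that there is no motion and no selection, and let $N_t$ be the number of blocks of the coalescent. If $\mu(B)=\epsilon>0$, then
\[
P_\mu(X_t(B)>0)=\mathbb E[1-(1-\epsilon)^{N_t}],\qquad Q_\mu(Z_t(B)>0)=1-e^{-\epsilon v(t)},
\]
where $v(t)=\lim_{\theta\to\infty}V_t\theta$ is finite exactly when $\int^\infty dq/\psi(q)<\infty$. Letting $\epsilon\to0$ in the regular case recovers the criterion for coming down from infinity \cite{Sch,BL06}, and gives $e^{-\kappa^*t}v(t)\le\mathbb EN_t\le e^{\kappa t}v(t)$. Compare \cite{BBL10,Lim}.
\end{remarktwo}

\begin{remarkthree}
The lower constant is sharp. In the setting of Remark 2 with $\Lambda=\delta_1$, the two probabilities are $e^{-t}+\epsilon(1-e^{-t})$ and $1$. Also, regularity cannot simply be dropped. Let $\nu$ give unit mass, for each $k\ge1$, to the sequence with $2^k$ entries equal to $2^{-k}$. Then $\psi(q)\asymp q\log q$ at infinity, so the second probability is $1$. But $N_t<\infty$ almost surely, so the first tends to $0$ with $\epsilon$.
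\end{remarkthree}

We now turn to the compact support property. It involves the Keller--Osserman condition
\begin{equation}\label{KO}
\int_1^\infty\frac{dq}{\sqrt{q\,\psi(q)}}<\infty .
\end{equation}

\begin{theorem}\label{T:csp}
Consider the diffusion case with regular resampling.
\begin{enumerate}
\item If \eqref{KO} fails, then $P_\mu(\supp X_t=\R^d)=1$ for every $\mu$ and every $t>0$.
\item If \eqref{KO} holds, then \eqref{cauchy} has a maximal solution $u_{\max}$. For compactly supported $\mu$, put $\rho(t)=1-e^{-\la u_{\max}(\cdot,t),\mu\ra}$. Then
\[
e^{-\kappa^*t}\rho(t)\le P_\mu\Big(\bigcup_{0\le s<t}\supp X_s\ \text{is unbounded}\Big)\le e^{\kappa t}\rho(t).
\]
\item If \eqref{KO} holds and, for some constant $C$,
\begin{equation}\label{growth}
\|a(x)\|\le C(1+|x|^2),\qquad|b(x)|\le C(1+|x|),
\end{equation}
then $u_{\max}\equiv0$.
\end{enumerate}
Consequently $X$ has the compact support property, for one or equivalently all compactly supported $\mu$, if and only if \eqref{KO} holds and \eqref{cauchy} has only the trivial solution. Under \eqref{growth}, and in particular for Brownian motion, the property is equivalent to \eqref{KO} alone.
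\end{theorem}

\begin{remarkone}
Coming down from infinity is thus not enough for compact support. Let $\Lambda(dz)=(\log\frac ez)^{a-1}dz$ with $a>0$, so that $\psi(q)\asymp q(\log q)^a$ at infinity, and let $Y$ be Brownian motion. For $1<a\le2$ the population at time $t$ has finitely many ancestors at each earlier time, and yet its support is $\R^d$. For $a>2$ the compact support property holds, although the speed of coming down is far from polynomial.
\end{remarkone}

\begin{remarktwo}
For super-Brownian motion, the role of \eqref{KO} was found by Sheu \cite{Sh}; see also \cite{NV,ZZ}. In \cite{EP06} the gradual failure of compact support for power mechanisms is contrasted with the instantaneous failure for $q\log q$. Theorem \ref{T:csp} shows that, for $X$, condition \eqref{KO} is the exact dividing line between the two behaviors. It also shows that bounded selection has no effect.
\end{remarktwo}

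\begin{remarkthree}
The upper bound in part (2), and hence the sufficiency of the criterion, holds without regularity. We do not obtain a necessary condition when $\kappa^*=\infty$.
\end{remarkthree}

Say that $X$ has \emph{index} $p\in(1,2]$ if its resampling is regular and $\psi(q)\asymp q^p$ as $q\to\infty$. The classical process has index $2$. If $\Lambda$ is the $\mathrm{Beta}(2-p,p)$ distribution, the index is $p$.

\begin{proposition}\label{P:power}
Let $X$ have index $p$. Then Theorems \ref{T:laplace} and \ref{T:hit} remain true if $Z$ is replaced by the superprocess with the same motion and with mechanism $q^p$, and the factors $e^{\kappa t}$ and $e^{-\kappa^*t}$ are replaced by $C$ and $C^{-1}$. The constant $C$ depends only on $t$, $\psi$ and $\kappa^*$.
\end{proposition}

This allows the existing results for power nonlinearities to be quoted directly. Here are two instances.

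\begin{corollary}\label{C:power}
Let $X$ have index $p$ and let $\mu$ be compactly supported.
\begin{enumerate}
\item Let $L=(1+|x|)^m\Delta$ with $m\ge0$. For $d=1$, the compact support property holds if and only if $m\le1+p$. For $d=2$, it holds if and only if $m\le2$.
\item Let $Y$ be Brownian motion, and let $K$ be a compact set disjoint from $\supp\mu$. Then $P_\mu(\mathcal R_{[0,t]}(X)\cap K\ne\emptyset)>0$ for some $t$ if and only if the Bessel capacity $C_{2,p/(p-1)}(K)$ is positive. In particular, points are hit if and only if $d<\frac{2p}{p-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In part (1) the motion is recurrent and so does not explode. Apply Proposition \ref{P:power} to the sets $[0,t)\times\{|x|>n\}$ and let $n\to\infty$. It follows that $X$ has the compact support property exactly when the superprocess with mechanism $q^p$ does. For that superprocess the stated conditions are given by Theorems EP2 and EP3 in \cite{EP06}.

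The same superprocess dies out in finite time. With Brownian motion, its range meets $K$ with positive probability if and only if $C_{2,p/(p-1)}(K)>0$ \cite{BP,Dy}. Part (2) now follows from Proposition \ref{P:power}.
\end{proof}

Our last result concerns dimension. Define the lower and upper indices
\[
\gamma=\sup\Big\{a:\lim_{q\to\infty}q^{-a}\psi(q)=\infty\Big\},\qquad
\eta=\inf\Big\{a:\lim_{q\to\infty}q^{-a}\psi(q)=0\Big\}.
\]
For $I=[s,t]$ put $D_I=\min(d,\frac2{\eta-1})$ if $s=t$, and $D_I=\min(d,\frac{2\eta}{\eta-1})$ if $s<t$. Duquesne and Le Gall \cite[Section 6]{DuL} proved the following.

\begin{DL}
Let $Y$ be Brownian motion in $\R^d$, let $\gamma>1$, and let $0<s\le t$. Then $\dim_H\mathcal R_I(Z)=D_I$ almost surely on $\{Z_t\neq0\}$.
\end{DL}

\begin{theorem}\label{T:dim}
Under the assumptions of Theorem DL, and with regular resampling, $\dim_H\mathcal R_I(X)=D_I$ almost surely, for every initial measure.
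\end{theorem}

The sections that follow prove Theorem \ref{T:laplace}, then Theorem \ref{T:hit} and Proposition \ref{P:power}, and then Theorems \ref{T:csp} and \ref{T:dim}.

\medskip

We close this section with an informal explanation, which is not used in the proofs. Mark individuals at time $t_j$ according to a Poisson process with intensity $f_j$ times the population measure. Then $\ell_X$ and $\ell_Z$ are the probabilities that somebody is marked. Trace the marked individuals backwards in time. The two models differ in that, for $X$, the offspring of one parent displace everybody else. To first order this displacement is matched by the compensating drift in $Z$. What remains is an interaction between \emph{pairs} of ancestral lines, and a given pair interacts at a bounded rate. Moreover, the interaction affects the event that somebody is marked only when very few lines are present. The error therefore accumulates at a bounded rate, in proportion to the probability that there is a line at all. The motion plays no part in this.

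As for \eqref{KO}, it takes a time of order $q/\psi(q)$ for $q$ ancestral lines to be reduced by a constant factor. During this time the outermost ones spread by a distance of order $\sqrt{q/\psi(q)}$. Summing the times over $q=2^k$ gives the condition for coming down from infinity. Summing the distances gives \eqref{KO}.

\section{Proof of Theorem \ref{T:laplace}}

We interpolate between the two processes, as in a duality argument, by running $X$ forwards and the flow $V$ backwards. Testing against the flow of $\psi$ was used for the block-counting process, without motion, in \cite{BBL10}. Write
\[
e_\phi(m)=e^{-\la\phi,m\ra},\qquad H_\phi=1-e_\phi .
\]
Throughout, inequalities containing $\kappa^*$ are asserted only when $\kappa^*<\infty$. The next lemma is the heart of the proof.

\begin{lemma}\label{L:key}
Let $m$ be a probability measure, let $\phi\ge0$ be bounded and measurable, and put $y=\la\phi,m\ra$. Then
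\[
-\kappa(1-e^{-y})\le\mathcal Ae_\phi(m)-e^{-y}\la\psi(\phi),m\ra\le\kappa^*(1-e^{-y}).
\]
\end{lemma}

\begin{proof}
We match the terms of \eqref{A} with those of \eqref{psi}, and use repeatedly that $y+y^2/2\le e^y-1$.

The first term of $\mathcal Ae_\phi(m)$ is $\frac c2e^{-y}(\la\phi^2,m\ra-y^2)$. It contributes $-\frac c2y^2e^{-y}$ to the difference, and this lies in $[-c(1-e^{-y}),0]$.

The third term is $-e^{-y}\la(\beta-\la\beta,m\ra)\phi,m\ra$. Its absolute value is at most $(\osc\beta)\,ye^{-y}\le(\osc\beta)(1-e^{-y})$.

For the second term, fix $z$ and put $a_i=\la e^{-z_i\phi},m\ra$. By Jensen's inequality, $e^{-z_iy}\le a_i\le1$. Since the parents are independent, the contribution of $z$ to the difference is $e^{-y}D$, where
\[
D=e^{|z|y}\prod_ia_i-1-w,\qquad w=\sum_i(a_i-1+z_iy)\in[0,|z|y].
\]
From $a_i\le e^{a_i-1}$ we get $e^{|z|y}\prod a_i\le e^w$. Hence, as $|z|\le1$,
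\[
D\le e^w-1-w\le e^{|z|y}-1-|z|y\le|z|^2(e^y-1).
\]
In the other direction, each factor $a_ie^{z_iy}$ is at least $1$, so their product is at least $1+\sum_i(a_ie^{z_iy}-1)$. Hence
\[
\begin{aligned}
D&\ge\sum_i\big(a_i(e^{z_iy}-1)-z_iy\big)\ge\sum_i\big(1-e^{-z_iy}-z_iy\big)\\
&\ge-\frac{y^2}2\sum_iz_i^2\ge-(e^y-1)\sum_iz_i^2 .
\end{aligned}
\]
Multiply by $e^{-y}$, integrate with respect to $\nu$, and add the three contributions.
\end{proof}

\begin{lemma}\label{L:step}
For each $M$ there is a constant $C$ such that, for all probability measures $m$, all measurable $\phi$ with $0\le\phi\le M$, and all $h\in(0,1]$,
\[
(1-\kappa^*h)H_{V_h\phi}(m)-Ch^2\le E_mH_\phi(X_h)\le(1+\kappa h)H_{V_h\phi}(m)+Ch^2 .
\]
\end{lemma}

\begin{proof}
We first expand \eqref{mild} to second order. For a series $F(m)=\sum_n\la f_n,m^{\otimes n}\ra$, set
\[
\|F\|_j=\sum_n(1+n)^j\|f_n\|_\infty .
\]
Then $\sup|F|\le\|F\|_0$ and $\|F_t\|_j\le\|F\|_j$.

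Consider a monomial $F=\la f,m^{\otimes n}\ra$. For a partition $\pi$ of $\{1,\dots,n\}$, let $F^\pi$ be the monomial obtained by identifying the variables of $f$ within each block. The three terms of $\mathcal AF$ are as follows.
\begin{itemize}
\item The first is $c\sum(F^\pi-F)$, summed over the $\binom n2$ partitions which merge a single pair.
\item The integrand of the second is $\sum_\pi p_\pi(z)(F^\pi-F)$. Here $p_\pi(z)$ is the probability that $n$ individuals sampled after the event are grouped by parent according to $\pi$. The partitions which contain a merger have total probability at most $\binom n2\sum z_i^2$.
\item The third is $\sum_{i=1}^n\big(\la\beta(x_i)f,m^{\otimes n}\ra-\la f\otimes\beta,m^{\otimes(n+1)}\ra\big)$.
\end{itemize}
Thus $\mathcal AF$ is a polynomial of degree at most $n+1$, and
\[
\|\mathcal AF\|_j\le C_j\|F\|_{j+2}.
\]
By these bounds and dominated convergence, $\mathcal A$ may be applied term by term to any series with $\|F\|_2<\infty$, and \eqref{mild} holds for such series. In particular,
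\[
|E_mF(X_r)-F(mS_r)|\le C_0\,r\|F\|_2 .
\]
Apply this to the function $\mathcal AF_{h-r}$ under the integral in \eqref{mild}. We obtain
\begin{equation}\label{expand}
E_mF(X_h)=F(mS_h)+\int_0^h(\mathcal AF_{h-r})(mS_r)\,dr+O(h^2\|F\|_4).
\end{equation}

Now take $F=e_\phi$, for which $\|F\|_4\le\sum_n(1+n)^4M^n/n!$. From here on, the constants in $O(\cdot)$ depend only on $M,c,\nu$ and $\beta$. Put
\[
m_r=mS_r,\qquad\phi_r=S_{h-r}\phi,\qquad y=\la S_h\phi,m\ra .
\]
Then $\la\phi_r,m_r\ra=y$ for every $r\in[0,h]$, and \eqref{expand} reads
\begin{equation}\label{stepX}
E_me_\phi(X_h)=e^{-y}+\int_0^h\mathcal Ae_{\phi_r}(m_r)\,dr+O(h^2).
\end{equation}
By \eqref{V}, $0\le V_s\phi\le M$ and $\|V_s\phi-S_s\phi\|_\infty\le s\psi(M)$. Since $\psi$ is Lipschitz on $[0,M]$,
\[
\la V_h\phi,m\ra=y-\int_0^h\la\psi(\phi_r),m_r\ra\,dr+O(h^2).
\]
Therefore
\begin{equation}\label{stepZ}
e_{V_h\phi}(m)=e^{-y}+\int_0^he^{-y}\la\psi(\phi_r),m_r\ra\,dr+O(h^2).
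\end{equation}
Subtract \eqref{stepX} from \eqref{stepZ}, and apply Lemma \ref{L:key} to $(m_r,\phi_r)$ for each $r$. This gives
\[
-\kappa^*h(1-e^{-y})-O(h^2)\le E_mH_\phi(X_h)-H_{V_h\phi}(m)\le\kappa h(1-e^{-y})+O(h^2).
\]
Finally, $1-e^{-y}=H_{V_h\phi}(m)+O(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:laplace}]
Consider first a single time $t>0$ and a single function $f$ with $0\le f\le M$. Let $h=t/N$, with $N$ large, and put
\[
b_k=E_\mu H_{V_{t-kh}f}(X_{kh}),\qquad0\le k\le N .
\]
Use the Markov property at time $kh$, and Lemma \ref{L:step} with $\phi=V_{t-(k+1)h}f$. By the semigroup property of $V$,
\[
(1-\kappa^*h)b_k-Ch^2\le b_{k+1}\le(1+\kappa h)b_k+Ch^2 .
\]
We have $b_0=H_{V_tf}(\mu)$ and $b_N=E_\mu H_f(X_t)$. Iterating and letting $N\to\infty$ gives
\begin{equation}\label{onetime}
e^{-\kappa^*t}H_{V_tf}(\mu)\le E_\mu H_f(X_t)\le e^{\kappa t}H_{V_tf}(\mu).
\end{equation}
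This is the theorem for $n=1$.

For $n>1$, put $\delta=t_n-t_{n-1}$ and $W=\sum_{j<n}\la f_j,X_{t_j}\ra$. Given the past up to time $t_{n-1}$, the conditional expectation of $1-e^{-W-\la f_n,X_{t_n}\ra}$ is
\[
(1-e^{-W})+e^{-W}E_{X_{t_{n-1}}}H_{f_n}(X_\delta).
\]
Both summands are nonnegative. By \eqref{onetime}, their sum lies between $e^{-\kappa^*\delta}$ and $e^{\kappa\delta}$ times
\[
1-\exp\big(-W-\la V_\delta f_n,X_{t_{n-1}}\ra\big).
\]
So, at the cost of these factors, we may delete the time $t_n$ and replace $f_{n-1}$ by $f_{n-1}+V_\delta f_n$. The same operation leaves $\ell_Z$ unchanged. Induction on $n$ completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{T:hit} and Proposition \ref{P:power}}

\begin{proof}[Proof of Theorem \ref{T:hit}]
Suppose first that $A$ is relatively open in $I\times\mathcal E$, and let $A_r=\{x:(r,x)\in A\}$. The graph meets $A$ if and only if $X_r(A_r)>0$ for some $r\in I$. By right continuity of the paths, it is enough to let $r$ range over a countable dense subset $I_0$ of $I$ which contains $t$. The same is true for $Z$.

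Apply Theorem \ref{T:laplace} to finitely many times $t_j\in I_0$, with $f_j=\theta1_{A_{t_j}}$. Let $\theta\to\infty$, and then let the finite set increase to $I_0$. This proves the theorem for open sets.

If $A$ is compact, choose relatively compact open neighborhoods $A^{(k)}$ whose closures decrease to $A$. A closed set meets $A$ if and only if it meets every $A^{(k)}$, so the inequalities pass to the limit.

Finally, by Choquet's capacitability theorem \cite[Chapter 1]{Mo}, the event that a random closed set meets a Borel set $A$ is measurable in the completed $\sigma$-field. Its probability is the supremum of the hitting probabilities of the compact subsets of $A$. This gives the general case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:power}]
For a critical mechanism $\chi$, let $V^\chi$ be the flow defined by \eqref{V}, and put
\[
w^\chi(f_1,\dots,f_n)=\big\la V^\chi_{t_1}\big(f_1+V^\chi_{t_2-t_1}(f_2+\cdots)\big),\mu\big\ra .
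\]
The corresponding value of $\ell_Z$ is $1-e^{-w^\chi}$. Both $V_t^\chi$ and $w^\chi$ are negative logarithms of Laplace functionals. So they are monotone, and multiplying their arguments by $b\ge1$ multiplies them by at most $b$.

We claim that if $\chi_1(q)\ge\chi_2(q)-Bq$ for all $q\ge0$, with $B\ge0$, then
\begin{equation}\label{shift}
w^{\chi_1}\le e^{Bt}w^{\chi_2}.
\end{equation}
The device is that of \cite[Theorem 2]{EP06}. The function $g_s=e^{Bs}V_s^{\chi_2}f$ satisfies
\[
g_s=S_sf+\int_0^sS_{s-r}\big(Bg_r-e^{Br}\chi_2(e^{-Br}g_r)\big)\,dr .
\]
By convexity, the expression in parentheses is at least $Bg_r-\chi_2(g_r)\ge-\chi_1(g_r)$. Hence $\Delta_s=g_s-V_s^{\chi_1}f$ solves
\[
\Delta_s=\int_0^sS_{s-r}(k_r-c_r\Delta_r)\,dr,
\]
where $k\ge0$ and $c$ is a bounded difference quotient of $\chi_1$. The Feynman--Kac formula gives $\Delta\ge0$. Thus $V^{\chi_1}_sf\le e^{Bs}V^{\chi_2}_sf$, and \eqref{shift} follows by induction on $n$.

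Since $X$ has index $p$, there are constants $a_1,a_2,B>0$ with
\[
a_1q^p-Bq\le\psi(q)\le a_2q^p+Bq,\qquad q\ge0 .
\]
By scaling, $w^{aq^p}(f_1,\dots,f_n)=b^{-1}w^{q^p}(bf_1,\dots,bf_n)$ with $b=a^{1/(p-1)}$, and this is comparable to $w^{q^p}(f_1,\dots,f_n)$. Together with \eqref{shift}, this yields $C^{-1}w^{q^p}\le w^\psi\le Cw^{q^p}$. As $1-e^{-Cw}\le C(1-e^{-w})$ for $C\ge1$, we obtain the required form of Theorem \ref{T:laplace}. Theorem \ref{T:hit} follows from it exactly as above.
\end{proof}

\section{Proof of Theorem \ref{T:csp}}

Note that $\psi$ is smooth, convex and strictly increasing, and that $\psi(q)/q$ is nondecreasing.

\begin{proof}[Proof of part (1)]
Let $0\le f\le q$ and $K=\psi(q)/q$. Equation \eqref{V} can be rewritten as
\[
V_sf=e^{-Ks}S_sf+\int_0^se^{-K(s-r)}S_{s-r}\big(KV_rf-\psi(V_rf)\big)\,dr .
\]
The integrand is nonnegative, so
\begin{equation}\label{lower}
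V_sf\ge e^{-s\psi(q)/q}S_sf .
\end{equation}

Fix $x_0$ and $0<R_0<R_1$, and let $B(R)$ be the open ball of radius $R$ centered at $x_0$. When $Y$ starts from $x$, the law of $(Y_{r^2}-x)/r$ converges as $r\to0$ to the centered Gaussian law with covariance $a(x)$, locally uniformly in $x$. So there are $c_0\in(0,1)$ and $r_0\in(0,R_0)$ with the following property. If $r\le r_0$, $x,x'\in B(R_1+1)$ and $|x-x'|\le2r$, then $Y$ started from $x$ lies within distance $r$ of $x'$ at time $r^2$ with probability at least $c_0$.

Let $R\ge R_0$ and $r\le r_0$. Every point of $B(R+r)$ is within distance $2r$ of the center of a ball of radius $r$ contained in $B(R)$. Therefore \eqref{lower} gives
\begin{equation}\label{spread}
V_{r^2}\big(q1_{B(R)}\big)\ge\frac{c_0}e\,q\,1_{B(R+r)},
\end{equation}
provided that $R+r\le R_1+1$ and $r^2\le q/\psi(q)$.

Put
\[
q_k=(e/c_0)^k,\qquad r_k=\min\Big(\frac1k,\sqrt{q_k/\psi(q_k)}\Big).
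\]
The sequence $\sqrt{q_k/\psi(q_k)}$ is nonincreasing, and its sum diverges because \eqref{KO} fails. By Cauchy's condensation test, $\sum r_k=\infty$ as well.

Let $j>\max(1/r_0,1/t)$, and let $n>j$ be the first index with $R_0+\sum_{k=j+1}^nr_k\ge R_1$. Apply \eqref{spread} with $(q,r)=(q_k,r_k)$ for $k=n,n-1,\dots,j+1$, in this order. We obtain
\[
V_{s_j}\big(q_n1_{B(R_0)}\big)\ge q_j1_{B(R_1)},\qquad\text{where }\ 0<s_j=\sum_{k=j+1}^nr_k^2\le\frac1j .
\]
By the Markov property at time $t-s_j$ and \eqref{onetime},
\[
P_\mu\big(X_t(B(R_0))>0\big)\ge e^{-\kappa^*s_j}E_\mu\Big[1-e^{-q_jX_{t-s_j}(B(R_1))}\Big].
\]
Let $j\to\infty$. Since $B(R_1)$ is open, Fatou's lemma shows that the left side is at least $P_\mu(X_{t-}(B(R_1))>0)$. This tends to $1$ as $R_1\to\infty$, because $X_{t-}$ is a probability measure. Hence $X_t$ almost surely charges every ball with rational center and radius.
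\end{proof}

For the other two parts we need a barrier of the classical Keller--Osserman type.

\begin{lemma}\label{L:barrier}
Assume \eqref{KO}. For each $M$ there is a continuous function $\Theta_M:(0,1]\to(0,\infty)$ with the following property. Let $D$ be a bounded open set, and let $\varrho\in C^2(\overline D)$ vanish on $\partial D$ and satisfy
\[
0<\varrho\le1,\qquad|L\varrho|\le M,\qquad a\nabla\varrho\cdot\nabla\varrho\le M\qquad\text{in }D .
\]
If $u\ge0$ is continuous on $\overline D\times[0,T]$, vanishes at $t=0$, and solves $u_t=Lu-\psi(u)$ in $D\times(0,T]$, then $u(x,t)\le\Theta_M(\varrho(x))$.
\end{lemma}

\begin{proof}
Let $\Psi(q)=\int_0^q\psi$. By convexity, $\frac q2\psi(\frac q2)\le\Psi(q)\le\frac q2\psi(q)$. So $\Psi^{-1/2}$ is integrable at infinity and not at zero, and we may define $W:(0,\infty)\to(0,\infty)$ by
\[
\int_{W(s)}^\infty\frac{dq}{\sqrt{2\Psi(q)}}=s .
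\]
Then $W(0+)=\infty$, $W'=-\sqrt{2\Psi(W)}$ and $W''=\psi(W)$. For $q\ge1$ we have $2\Psi(q)\le q\psi(q)\le\psi(q)^2/\psi(1)$.

Choose $\epsilon>0$ so small that
\[
W(\epsilon)\ge1,\qquad\tfrac12\epsilon^2M+\epsilon M\psi(1)^{-1/2}\le1 .
\]
Then $w=W(\epsilon\varrho)$ satisfies $Lw\le\psi(w)$ in $D$ and blows up at $\partial D$. At a positive maximum of $u-w$ we would have $0\le u_t-L(u-w)\le\psi(w)-\psi(u)<0$, which is impossible. So $u\le w$, and we may take $\Theta_M(s)=W(\epsilon s)$.
\end{proof}

\begin{proof}[Proof of part (2)]
We first compute the probability in question for $Z$, along the lines of \cite{EP99}. Let $B_n=\{|x|<n\}$, and let $g_n\ge0$ be a smooth bounded function which is positive exactly on $\{|x|>n\}$. The occupation time formula \cite{Li} states that
\[
Q_\mu\Big[\exp\Big(-\theta\int_0^t\la g_n,Z_s\ra\,ds\Big)\Big]=e^{-\la u_{n,\theta}(\cdot,t),\mu\ra},
\]
where $u_{n,\theta}$ is the nonnegative mild solution of $u_t=Lu-\psi(u)+\theta g_n$ with zero initial data. It is bounded on bounded time intervals, and it is classical by local parabolic regularity.

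As $\theta\to\infty$, $u_{n,\theta}$ increases to a limit $U_n$. By right continuity of $Z$,
\begin{equation}\label{Un}
Q_\mu\big(\supp Z_s\subset\overline B_n\ \text{for all }s<t\big)=e^{-\la U_n(\cdot,t),\mu\ra}.
\end{equation}
Taking $\mu=\delta_x$, we see that $U_n$ is nonincreasing in $n$, and that $U_n(x,t)=\infty$ for $|x|>n$ and $t>0$.

Lemma \ref{L:barrier}, with $\varrho=1-|x|^2/n^2$, bounds $u_{n,\theta}$ on compact subsets of $B_n$, uniformly in $\theta$ and $t$. By the Schauder estimates, which hold up to the initial time, $U_n$ solves the equation in $B_n$ with zero initial data. For the same reason, $u_{\max}=\lim_nU_n$ solves \eqref{cauchy}.

To see that this solution is maximal, let $u$ be any solution of \eqref{cauchy}, and fix $n$, $T$ and $\epsilon>0$. Choose $t_0\in(0,T)$ with $u\le\epsilon$ on $\overline B_{n+1}\times[0,t_0]$. By Dini's theorem, $u_{n,\theta}\to\infty$ uniformly on $\partial B_{n+1}\times[t_0,T]$. So, for large $\theta$, the supersolution $u_{n,\theta}+\epsilon$ dominates $u$ on the parabolic boundary of $B_{n+1}\times(0,T]$, and hence also inside. Letting $\theta\to\infty$, $\epsilon\to0$ and $n\to\infty$ gives $u\le u_{\max}$.

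Now apply Theorem \ref{T:hit} with $I=[0,t]$ and $A=[0,t)\times\{|x|>n\}$. By \eqref{Un}, the probability that $\supp X_s\not\subset\overline B_n$ for some $s<t$ lies between $e^{-\kappa^*t}$ and $e^{\kappa t}$ times $1-e^{-\la U_n(\cdot,t),\mu\ra}$. Since $\mu$ has compact support, $U_n$ is bounded on $\supp\mu$ for large $n$. Letting $n\to\infty$ proves part (2).

If $u_{\max}(x_0,t_0)>0$ at some point, then by the strong maximum principle $u_{\max}(x,t)>0$ for all $x$ and all $t>t_0$. So the compact support property either holds for all compactly supported $\mu$ or fails for all of them.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $\zeta(x)=\log(1+|x|^2)$. By \eqref{growth}, $L\zeta$ and $a\nabla\zeta\cdot\nabla\zeta$ are bounded on $\R^d$. Given $x_0$, apply Lemma \ref{L:barrier} with $\varrho=1-(\zeta-\zeta(x_0))^2$ and $D=\{\varrho>0\}$. The constant $M$ can be chosen independently of $x_0$, so $u_{\max}\le\Theta_M(1)$ everywhere.

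Since $\partial_tu_{\max}\le Lu_{\max}$, It\^o's formula shows that $u_{\max}(x,t)$ is at most $\Theta_M(1)$ times the probability that $Y$, started from $x$, leaves $B_n$ by time $t$. This probability tends to $0$ as $n\to\infty$, because $Y$ does not explode. Hence $u_{\max}\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{T:dim}}

\begin{proof}
We detect dimension by intersecting with an independent random set, as in \cite{Per}. Let $0<\sigma<d$, and consider dyadic fractal percolation in a unit cube with retention probability $2^{-\sigma}$. By Hawkes' theorem \cite[Theorem 9.5]{MP}, its limit set almost surely misses a given closed subset of the cube of dimension less than $\sigma$. It hits one of dimension greater than $\sigma$ with positive probability.

Let $\Gamma$ be the union of countably many independent copies of this set, with infinitely many in each unit lattice cube, independent of $X$ and $Z$. For every closed $K\subset\R^d$, almost surely
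\begin{equation}\label{hawkes}
K\cap\Gamma=\emptyset\ \text{ if }\dim_HK<\sigma,\qquad K\cap\Gamma\ne\emptyset\ \text{ if }\dim_HK>\sigma .
\end{equation}

\smallskip
\noindent\emph{Upper bound.} We may assume that $D_I<d$. Observe that $\dim_H\mathcal R_I(Z)\le D_I$ almost surely, even on $\{Z_t=0\}$. Indeed, let $Z'$ be an independent copy of $Z$, and apply Theorem DL to $Z+Z'$ on the event $\{Z'_t\neq0\}$, which has positive probability.

Now take $\sigma\in(D_I,d)$. By \eqref{hawkes}, $\mathcal R_I(Z)$ almost surely misses $\Gamma$. Apply Theorem \ref{T:hit}, conditionally on $\Gamma$, to $A=I\times\Gamma$. It shows that $\mathcal R_I(X)$ almost surely misses $\Gamma$. By \eqref{hawkes} again, $\dim_H\mathcal R_I(X)\le\sigma$ almost surely. Let $\sigma\downarrow D_I$.

\smallskip
\noindent\emph{Lower bound.} Take $\sigma\in(0,D_I)$ and a small $h>0$. Put $J=\{h\}$ if $s=t$, and $J=[h/2,h]$ if $s<t$. Then $t-h+J\subset I$ and $D_J=D_I$. By Theorem DL and \eqref{hawkes}, for every probability measure $m$,
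\[
Q_m(\mathcal R_J(Z)\cap\Gamma\ne\emptyset)\ge Q_m(Z_h\ne0)=1-e^{-v(h)} .
\]
Here $v(h)=\lim_{\theta\to\infty}V_h\theta$, which tends to $\infty$ as $h\to0$. The Markov property at time $t-h$ and Theorem \ref{T:hit} give
\[
P_\mu(\mathcal R_I(X)\cap\Gamma\ne\emptyset)\ge e^{-\kappa^*h}\big(1-e^{-v(h)}\big).
\]
Letting $h\to0$, we find that $\mathcal R_I(X)$ meets $\Gamma$ almost surely. By \eqref{hawkes}, $\dim_H\mathcal R_I(X)\ge\sigma$ almost surely. Let $\sigma\uparrow D_I$.
\end{proof}

\end{document}
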